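\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\title{Stability of the entire branch of traveling waves\\ in a free boundary model of active locomotion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cell of fixed length that crawls by contracting its cytoskeleton can be described by a one-dimensional Keller--Segel system with free boundaries. Berlyand, Safsten and Truskinovsky proved that the traveling waves of this system are asymptotically stable when the viscosity is sufficiently large and the velocity is sufficiently small. We remove both restrictions. For every viscosity and every nonzero velocity there is exactly one wave with a monotone myosin profile, and the activity needed to sustain it increases strictly with the speed. Each of these waves is nonlinearly exponentially stable, so the branch has no folds and no secondary bifurcations, steady or oscillatory. The linearized operator is not self-adjoint. We write it as a rank-one perturbation of a self-adjoint operator, and show that an unstable eigenvalue would force a certain concave function to violate a reverse H\"older inequality.
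\end{abstract}

\section{Introduction}

Myosin motors contract the actin network of a cell and are carried along by the flow that they create. If this feedback is strong enough, the motors gather at one end and the cell begins to crawl. Recho, Putelat and Truskinovsky \cite{RPT13,RPT15,PRT18} reduced this mechanism to a one-dimensional Keller--Segel system with free boundaries. They located the bifurcations from resting to moving states and analyzed them by weakly nonlinear expansions. They also observed numerically that the stable waves are those with the motors localized at the trailing edge. Bifurcation and linear stability near the onset of motion in two-dimensional versions of the model are studied in \cite{RB23,SRB22,BKL25}.

The closest result to ours is due to Berlyand, Safsten and Truskinovsky \cite{BST}. They consider the rigid limit of the model, whose parameters are a viscosity $Z$ and an activity $P$. They construct a local branch of waves, parametrized by the velocity $V$, that leaves the resting state at $P=P_0(Z)$. Their main theorem states that these waves attract small $H^1$ perturbations, in the $L^2$ norm, provided that $Z>Z^\ast$ and $|V|<V^\ast$. The constants $Z^\ast$ and $V^\ast$ are not explicit, because the spectrum is located by expanding in $1/Z$ and in $V$. We know of no stability proof for this model outside that range.

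Here we treat all $Z>0$ and all $V\ne0$. Theorem \ref{thm:branch} shows that the local branch continues to infinite speed, that it contains every monotone wave, and that $P$ increases strictly with $|V|$ along it. Theorems \ref{thm:spectrum} and \ref{thm:nonlinear} show that every wave on the branch is exponentially stable in $H^1$.

The main difficulty is that the linearization is not self-adjoint. Even after zero eigenvalues are excluded, a complex pair could cross the imaginary axis far from the bifurcation point, where the profile is not known explicitly. Two changes of variables deal with this. Taking $\log m$ as the independent variable, where $m$ is the myosin density, turns the equation for the wave into a scalar Dirichlet problem with a comparison principle. Describing a perturbation by the displacement of the motors turns the linearization into a self-adjoint operator plus a rank-one term. That term is controlled by a single function, which is concave in $\log m$. An unstable eigenvalue would require the variance of this function to be larger than concavity allows.

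Several tools are classical. The first change of variables is that of phase plane analysis, and it leads to a singular problem of the type studied in \cite{CRT77}. Excluding unstable eigenvalues of a rank-one perturbation by quadratic identities is familiar from absolute stability theory in control and from nonlocal eigenvalue problems for spikes \cite{Wei99}. We also use Picone's identity, Pr\"ufer angles, Kantorovich's inequality, and arguments in the spirit of Favard's inequality for concave functions. For the Keller--Segel system on a fixed interval, which has a Lyapunov functional, stability of boundary spikes at strong chemotaxis was proved in \cite{CHWWZ}.

Our stability result is local in phase space and concerns the rigid limit. We do not address the instability of the higher branches, which is conjectured in \cite{BST}.

\section{The model}

We work in the frame of the cell, with the system called Model C in \cite{BST}. Let $I=(-\frac12,\frac12)$. Primes denote derivatives in $x$, and integrals without further indication are taken over $I$ with respect to $dx$. Given $Z,P>0$, let $\G f$ be the solution of $-Z\phi''+\phi=Pf$ with periodic boundary conditions on $I$. The model is
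\begin{equation}\label{eq:model}
\partial_tm=F_C(m):=(m'-mw)',\qquad m'(\pm\tfrac12)=0,\qquad \int m=1,
\end{equation}
where
\[
\phi=\G m,\qquad w=\phi'-\phi'(\tfrac12).
\]
Here $\phi$ is the pressure, and $w$ is the velocity of the gel relative to the cell, which vanishes at both ends. The center of the cell moves according to $\partial_tc=\phi'(\frac12)$. A steady state of \eqref{eq:model} is therefore a traveling wave with velocity $V=\phi'(\frac12)$. The reflection $x\mapsto-x$ preserves the model and reverses $V$.

Throughout, we put
\[
k=Z^{-1/2},\qquad \kappa=\frac PZ,\qquad
\Gamma(x)=\frac{\kappa}{2k}\,\frac{\cosh kx}{\sinh(k/2)},\qquad \Gamma_0=\Gamma(\tfrac12).
\]
The operator $\G$ is a convolution on the circle with Fourier coefficients $G_n=P/(1+4\pi^2n^2Z)$, and $\Gamma$ is its Green's function with pole at the endpoint. Hence, for real $f$,
\begin{equation}\label{eq:green}
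(\G f)(\tfrac12)=\int\Gamma f,\qquad (\G f)'(\tfrac12)=-\int\Gamma'f,\qquad \int f\,(\G f)'=0.
\end{equation}
For a perturbation $u$ we write $w_u=(\G u)'-(\G u)'(\frac12)$. Perturbations belong to the space $X=\{u\in L^2(I):\int u=0\}$, and linearized operators have the domain $\{u\in H^2\cap X:u'(\pm\frac12)=0\}$.

\section{Stationary Solutions}

We first recall the threshold at which the resting state $m=1$ loses stability. It is known from \cite{RPT15,BST}, and we need it in variational form. Let $\mathcal Af=-Zf''+f-\int f$ with Dirichlet conditions, and let
\[
P_0=\min_{0\ne f\in H^1_0}\frac{Z\int f'^2+\int f^2-(\int f)^2}{\int f^2}>0
\]
be its lowest eigenvalue. Replacing $f$ by $|f|$ does not increase the quotient, so there is a nonnegative eigenfunction $f_0$. By Hopf's lemma $f_0>0$ in $I$ and $f_0'(\pm\frac12)\ne0$. By orthogonality, no other eigenvalue has a positive eigenfunction. Solving for $f_0$ shows that $P_0$ is the bifurcation value of \cite{BST}, namely the smallest root other than $1$ of
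\[
\tanh\frac{\sqrt{1-P}}{2\sqrt Z}=P\,\frac{\sqrt{1-P}}{2\sqrt Z}.
\]
In the exceptional case $Z=1/12$ one has $P_0=1$.

The linearization at $m=1$ is $S_Cu=(u'-w_u)'$, and $w_u=P\mathcal A^{-1}u'$. Thus $S_C$ is self-adjoint and $\int uS_Cu=-\int u'(1-P\mathcal A^{-1})u'$. So the resting state is linearly stable for $P<P_0$ and unstable for $P>P_0$.

\section{Traveling Waves}

\begin{definition}
A \emph{monotone wave} is a nonconstant steady state of \eqref{eq:model} that is monotone in $x$.
\end{definition}

\begin{theorem}\label{thm:branch}
Let $Z>0$. Every monotone wave has nonzero velocity. For each $V\ne0$ there is exactly one $P=P_T(V)>0$ for which a monotone wave of velocity $V$ exists, and this wave $m_T$ is unique. With $P_T(0)=P_0$, the function $P_T$ is smooth and even on $\mathbb R$, satisfies $P_T(V)\ge2Z|V|$, and
\begin{equation}\label{eq:slope}
0<\frac{VP_T'(V)}{P_T(V)}<1\qquad(V\ne0).
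\end{equation}
Consequently there is no monotone wave for $P\le P_0$, and there are exactly two, mirror images of each other, for each $P>P_0$.
\end{theorem}

By reflection it suffices to consider nondecreasing waves. Put $s=-V$, so that $w=\phi'+s$. The flux of a steady state vanishes, so $m'=mw$ and $m>0$. Since $\phi$ is periodic, $\int w=s$. As $w\ge0$ and $w\not\equiv0$, we get $s>0$. Differentiating the equation for $\phi$ gives
\begin{equation}\label{eq:w}
\mathcal Lw=s,\qquad \mathcal L:=-Z\partial_x^2+1-Pm.
\end{equation}
By Hopf's lemma, $w>0$ in $I$ and $w'(-\frac12)>0>w'(\frac12)$.

Let $m_\pm=m(\pm\frac12)$. From $\int w=s$ we get $\log(m_+/m_-)=s$. From $\int m\phi'=0$ we get $m_+-m_-=s$; an equivalent integral appears in \cite{RPT13}. Hence
\begin{equation}\label{eq:ends}
m_-=\frac{s}{e^s-1},\qquad m_+=\frac{s}{1-e^{-s}}.
\end{equation}
We now take $\theta=s^{-1}\log(m/m_-)\in[0,1]$ as the independent variable and set
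\[
\omega=\theta'=\frac ws,\qquad \Omega(\theta)=\frac{\omega^2}2,\qquad \mu_s(\theta)=\frac{se^{s\theta}}{e^s-1},\qquad \mu_0=1.
\]
Then $m=\mu_s(\theta)$ and $\Omega_{\theta\theta}=\omega''/\omega$. Equation \eqref{eq:w}, together with the fact that $I$ has length one, becomes
\begin{gather}
-Z\Omega_{\theta\theta}=P\mu_s-1+(2\Omega)^{-1/2},\qquad \Omega>0\text{ in }(0,1),\qquad \Omega(0)=\Omega(1)=0,\label{eq:Omega}\\
\mathcal I(s,P):=\int_0^1(2\Omega)^{-1/2}\,d\theta=1.\label{eq:length}
\end{gather}

\begin{lemma}\label{lem:Omega}
For $s\in\mathbb R$ and $P\ge0$, problem \eqref{eq:Omega} has a unique solution. It depends smoothly on $(s,P)$ in $C^1[0,1]$, the function $\mathcal I$ is smooth, and $\partial_P\mathcal I<0$. If $s>0$, then $\Omega(\theta)\ge\Omega(1-\theta)$ for $\theta\ge\frac12$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:Omega} is strictly decreasing in $\Omega$. This gives a comparison principle and uniqueness. For small $\varepsilon$, the function $\underline\Omega=\varepsilon\sin\pi\theta$ is a subsolution. Replace $\Omega$ by $\max(\Omega,\underline\Omega)$ in the singular term. That term is then dominated by a fixed integrable function, so Schauder's theorem gives a solution in $C^1[0,1]$. The difference $\Omega-\underline\Omega$ is concave wherever it is negative. Hence $\Omega\ge\underline\Omega$, and $\Omega$ solves \eqref{eq:Omega}.

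Let $C^1_0$ be the space of $C^1$ functions on $[0,1]$ that vanish at both ends. Division by $\sin\pi\theta$ is bounded from $C_0^1$ to $C[0,1]$. So, near the solution, $\Omega\mapsto(2\Omega)^{-1/2}$ is a smooth map into the weighted space $(\sin\pi\theta)^{-1/2}C[0,1]$. The Dirichlet inverse of $-\partial_\theta^2$ maps this space compactly into $C_0^1$. The linearized operator $-Z\partial_\theta^2+\omega^{-3}$ is injective by the maximum principle, so the implicit function theorem applies. Since $(-Z\partial_\theta^2+\omega^{-3})\partial_P\Omega=\mu_s>0$, we have $\partial_P\Omega>0$ and $\partial_P\mathcal I<0$.

Finally, if $s>0$, then $\mu_s(\theta)\ge\mu_s(1-\theta)$ on $[\frac12,1]$. Comparison of $\Omega(\theta)$ with $\Omega(1-\theta)$ on this interval gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}, except for \eqref{eq:slope}]
If $P=0$, evaluating \eqref{eq:Omega} at the maximum of $\Omega$ gives $2\Omega\le1$, so $\mathcal I(s,0)>1$. Since $-Z\Omega_{\theta\theta}\ge P\min\mu_s-1$, we have $\mathcal I\to0$ as $P\to\infty$. Thus \eqref{eq:length} has a unique root $P=P_T(s)>0$, which is smooth in $s$. It is even because $\mu_{-s}(\theta)=\mu_s(1-\theta)$. This proves the uniqueness assertions.

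Conversely, given this solution, put $\omega=\sqrt{2\Omega}$ and $x=-\frac12+\int_0^\theta d\theta/\omega$. As a function of $x\in\bar I$, $\omega$ is $C^1$, vanishes at the ends, and satisfies
\[
-Z\omega''+\omega-1=P\mu_s(\theta)\,\omega,\qquad \int\omega=1.
\]
For $s=0$ this says that $\omega$ is a positive eigenfunction of $\mathcal A$, so $P_T(0)=P_0$.

For $s>0$ put $m=\mu_s(\theta)$, $w=s\omega$ and $\phi=Pm+Zw'$. Then $m'=mw$ and $\phi'=w-s$. Therefore $\phi$ satisfies the periodic conditions, $\phi=\G m$, and $\phi'(\frac12)=-s$. The identity $\int m\phi'=0$ reads $m_+-m_-=s\int m$, so $\int m=1$ by \eqref{eq:ends}. Hence $m$ is a monotone wave, and it is smooth by bootstrapping. Lastly, $s=\int\Gamma'm\le\kappa/2$ by \eqref{eq:green}.
\end{proof}

Inequality \eqref{eq:slope} is proved in the next section, after Lemma \ref{lem:z}.

\begin{remark}
The waves of \cite{BST} that bifurcate at $P_0$ satisfy $m'=\mathrm{const}\cdot Vf_0+o(V)$ in $C^1$, with a nonzero constant. They are therefore monotone for small $V\ne0$, and they coincide with the waves of Theorem \ref{thm:branch}.
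\end{remark}

\section{Stability of Traveling Waves}

Fix $Z>0$, $V\ne0$ and $P=P_T(V)$. The linearization of $F_C$ at the wave $m=m_T$ is
\[
T_Cu=(u'-wu-mw_u)'.
\]
Our main results are the following.

\begin{theorem}\label{thm:spectrum}
For every $Z>0$ and $V\ne0$, all eigenvalues of $T_C$ have negative real part.
\end{theorem}

\begin{theorem}\label{thm:nonlinear}
For every $Z>0$ and $V\ne0$ there are $\varepsilon,\alpha,M>0$ with the following property. If $\int m_0=1$ and $\|m_0-m_T\|_{H^1}<\varepsilon$, then the solution of \eqref{eq:model} with $P=P_T(V)$ and initial value $m_0$ is global. Moreover, there is $c_\infty\in\mathbb R$ such that, for all $t\ge0$,
\[
\|m(\cdot,t)-m_T\|_{H^1}+|c(t)-Vt-c_\infty|\le Me^{-\alpha t}\|m_0-m_T\|_{H^1}.
\]
\end{theorem}

We again assume that $s=-V>0$. Two probability measures will be used. The first is $m\,dx$. Its inner product $\langle\cdot,\cdot\rangle$ is linear in the first argument, its norm is $\|\cdot\|$, and its variance is $\Var_m$. The second is
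\[
d\mu=m\omega\,dx=\mu_s(\theta)\,d\theta=\frac{e^y\,dy}{2\sinh b},\qquad y=s(\theta-\tfrac12)\in[-b,b],\qquad b=\frac s2.
\]
The symbols $\E$, $\Var$ and $\Cov$ refer to $\mu$. In the variable $y$ this measure does not depend on $Z$, which is what makes our estimates uniform.

\paragraph{The linearization as a rank-one perturbation.}
With a displacement $\xi\in H^1_0$ we associate
\[
U=m\xi,\qquad u=-U',\qquad q=u/m=-\xi'-w\xi.
\]
Every $u\in X$ arises in this way, and $\langle q,1\rangle=0$. For $\xi\in H^2\cap H^1_0$ define
\begin{equation}\label{eq:H}
\cH\xi=q'-(\G u)'=-\xi''-w\xi'-k^2\phi\,\xi+k^2\G(m\xi).
\end{equation}
The second form follows from $(\G u)'=-(\G U)''=\kappa U-k^2\G U$ and $w'=k^2\phi-\kappa m$. It shows that $\cH$ is self-adjoint in $L^2(m\,dx)$ with compact resolvent. Its quadratic form is
\begin{equation}\label{eq:form}
\cH[\xi]=\|q\|^2-G[u]=\|\xi'\|^2-k^2\int m\phi|\xi|^2+k^2G[U],
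\end{equation}
where $G[f]=\int\overline f\,\G f$.

Put $g=\Gamma''=k^2\Gamma$. By \eqref{eq:green},
\begin{equation}\label{eq:g}
-(\G u)'(\tfrac12)=\int\Gamma'u=\langle\xi,g\rangle.
\end{equation}
We have $T_Cu=(m(q'-w_u))'$, and $q'-w_u$ vanishes at the ends. One integration therefore turns $T_Cu=\lambda u$ into
\begin{equation}\label{eq:eig}
\lambda\xi+\cH\xi=\langle\xi,g\rangle\,1.
\end{equation}

\begin{lemma}\label{lem:H}
The operator $\cH$ is positive definite, and for all $\xi\in H^1_0$
\begin{equation}\label{eq:hardy}
\int\frac{m|\xi|^2}{\omega}\le\|\xi\|^2+Z\,\cH[\xi]-G[U].
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be real and in the domain of $\cH$. Put $\chi=\G u$ and $f=\chi-\chi(\frac12)$, so that $f$ vanishes at the ends. By \eqref{eq:w}, $-Zw''/w=Pm-1+1/\omega$. Picone's identity and the Cauchy--Schwarz inequality, with $\int\omega=1$, give
\[
Z\int f'^2+\int f^2\ge P\int mf^2+\int\frac{f^2}\omega\ge P\|f\|^2+\Big(\int f\Big)^2.
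\]
Equality holds only if $f$ is a multiple of $w$. Since $\int u=\int\chi=0$, it follows that
\[
\langle q,f\rangle=G[u]=\frac1P\Big(Z\int f'^2+\int f^2-\Big(\int f\Big)^2\Big)\ge\|f\|^2.
\]
Hence $\cH[\xi]\ge\|q-f\|^2$. If $\cH[\xi]=0$, then $q=f$ is a multiple of $w$, and $\langle q,1\rangle=0$ forces $q=0$. Thus $\cH$ is positive definite.

For \eqref{eq:hardy}, take $h=wm^{-2/3}$. Then $h'/h=w'/w-\frac23w$ and $h''/h=w''/w-2w'+\frac49w^2$, so
\[
-\frac{h''+wh'}h=-\frac{w''}w+w'+\frac29w^2=k^2\Big(\phi+\frac1\omega-1\Big)+\frac29w^2.
\]
Picone's identity with $h$ gives $\|\xi'\|^2\ge k^2\int m(\phi+1/\omega-1)|\xi|^2$. This holds first for $\xi\in C_c^\infty$, and then for $\xi\in H^1_0$ by Fatou's lemma. Inserting it in \eqref{eq:form} proves \eqref{eq:hardy}.
\end{proof}

\paragraph{The concave function attached to a wave.}
By Lemma \ref{lem:H} we may define
\[
l=\cH^{-1}g,\qquad r=\cH^{-1}1.
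\]
The next lemma expresses what we need about $l$ through one concave function.

\begin{lemma}\label{lem:z}
There is a concave function $z$ of $y\in[-b,b]$, positive inside the interval and zero at its ends, with the following properties. Put $\bar z=\E z$ and $C=-\Cov(z,y)$.
\begin{enumerate}
\item[(i)] For some $\beta>0$, $-Zz_{\theta\theta}=(\beta-z)/\omega^3$.
\item[(ii)] $z(-y)\ge z(y)$ for $y\ge0$.
\item[(iii)] $\E l=\bar z-C>0$ and $\E(l-\bar z)^2=\Var z$.
\item[(iv)] $\langle l,1\rangle=1-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u,q$ be associated with $l$, and put $a=\int\omega l$. Then $\int q=-sa$. The equation $\cH l=\Gamma''$ integrates to $q=\G u+\Gamma'-sa$, where the constant is found from $\int\G u=\int\Gamma'=0$. Hence $\mathcal Lq=-sa$ and $q(\frac12)-q(-\frac12)=\kappa$. Define
\[
z(x)=-\int_{-1/2}^x(q+aw).
\]
Then
\begin{equation}\label{eq:zl}
z(\pm\tfrac12)=0,\qquad \mathcal Lz'=0,\qquad z'=l'+w(l-a),\qquad z'(\tfrac12)-z'(-\tfrac12)=-\kappa.
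\end{equation}

(i) From $\mathcal Lz'=0$ and $\mathcal Lw=s$ we get $Z(wz''-w'z')'=sz'$. So $Z(wz''-w'z')=s(z-\beta)$ for a constant $\beta$, and this is the stated equation. At the ends it gives $Zw'z'=s\beta$. If $\beta\le0$, then $z'(-\frac12)\le0\le z'(\frac12)$, contrary to \eqref{eq:zl}. Thus $\beta>0$, and the maximum principle gives $z\le\beta$. Hence $z$ is concave in $\theta$ and, being nonzero, positive inside.

(ii) Let $\check z$ and $\check\omega$ be the reflections of $z$ and $\omega$ under $\theta\mapsto1-\theta$. Suppose that $\check z-z$ has a negative minimum in $(\frac12,1)$. At that point $0\le\beta-z<\beta-\check z$, and $\check\omega\le\omega$ by Lemma \ref{lem:Omega}. Then (i) gives $(\check z-z)_{\theta\theta}<0$, which is impossible at a minimum.

(iii) The function $N=l-z$ vanishes at the ends. Since $y'=w$, \eqref{eq:zl} gives
\[
l-a=-N_y,\qquad z-a=-(N_y+N)=-e^{-y}(e^yN)_y.
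\]
Integration by parts against $e^y\,dy$ now gives $\E z=a$ and $\Cov(z,y)=\E N=\E(l-a)$. It also gives $\E(2NN_y+N^2)=0$, so $\E(z-a)^2=\E(l-a)^2$. Finally, $(ml)'=mw(z_y+a)$, and $z_y$ is nonincreasing. Thus $ml$ first increases and then decreases. It vanishes at the ends and is not identically zero, so $\E l>0$.

(iv) Let $\xi_\ast=m^{-1}\int_{-1/2}^x(1-m)$, for which $u=m-1$. By \eqref{eq:H} and \eqref{eq:g}, $\cH\xi_\ast=w/m-w+s$ and $\langle\xi_\ast,g\rangle=s$. Therefore
\[
s=\langle\cH\xi_\ast,l\rangle=s\big(a-\E l+\langle l,1\rangle\big)=s\big(C+\langle l,1\rangle\big).\qedhere
\]
\end{proof}

We introduce the two numbers
\[
\gamma=\frac C{\bar z},\qquad v=\frac{\Var z}{\bar z^2}.
\]
Lemma \ref{lem:z}(iii) gives $\gamma<1$. Proposition \ref{prop:concave} in Appendix A uses only concavity and (ii). It shows that $\gamma>0$ and that
\begin{align}
v&\le K(s)\gamma,\qquad K(s):=1+\frac{12}{s^2(1+s^2/40)},&&\text{for all }s>0,\label{eq:K}\\
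v&\le\tfrac{13}{36}\big(1+\tfrac54\gamma\big)^2&&\text{for }s\le2.\label{eq:favard}
\end{align}

\begin{proof}[Proof of \eqref{eq:slope}]
Let a dot denote $d/ds$ along the branch at fixed $\theta$. Differentiating \eqref{eq:Omega} and \eqref{eq:length} gives
\[
-Z\dot\Omega_{\theta\theta}+\frac{\dot\Omega}{\omega^3}=\dot P\mu_s+P\mu_s\,(\theta-\E\theta),\qquad \int_0^1\frac{\dot\Omega}{\omega^3}\,d\theta=0.
\]
Multiply the first equation by $z$ and integrate by parts. The boundary terms vanish, because $\dot\Omega\in C^1_0$ and $z_\theta=z'/\omega$ grows only like the inverse square root of the distance to the ends. By Lemma \ref{lem:z}(i), the left side becomes $\beta\int_0^1\dot\Omega\,\omega^{-3}d\theta=0$. Hence $\dot P\bar z=PC/s$, that is, $s\dot P/P=\gamma\in(0,1)$.
\end{proof}

\paragraph{A necessary condition for instability.}
We now show that an unstable eigenvalue gives lower bounds for $v$. We use the estimate $\Gamma_0-P\le1+s^2/60$ from Proposition \ref{prop:kappa} in Appendix B.

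\begin{proposition}\label{prop:necessary}
Suppose that $T_C$ has an eigenvalue $\lambda$ with $\re\lambda\ge0$. Put $A=\|\Gamma_0-\Gamma\|$ and $\eta=\frac14(1+s^2/60)$. Then there is a number $\rho$ with
\begin{equation}\label{eq:rho}
1\le\rho\le\frac{\|r\|^2}{\langle r,1\rangle^2}
\end{equation}
such that
\begin{align}
(1+\gamma\rho)^2&\le v\rho\,(1+A),\label{eq:N1}\\
\big(1+\gamma(\rho-1)\big)^2&\le(v-\gamma^2)(\rho-1+\eta).\label{eq:N2}
\end{align}
\end{proposition}

\begin{proof}
Let $\xi\ne0$ solve \eqref{eq:eig}, and put $\sigma=\langle\xi,g\rangle$. Pairing \eqref{eq:eig} with $\xi$ gives $\lambda\|\xi\|^2+\cH[\xi]=\sigma\langle1,\xi\rangle$. The left side has positive real part. So $\sigma\ne0$, and we may normalize $\langle\xi,1\rangle=1$. With $\rho=\|\xi\|^2\ge1$ we then have
\begin{equation}\label{eq:sigma}
\sigma=\lambda\rho+\cH[\xi].
\end{equation}
Pairing \eqref{eq:eig} with $l$ and using Lemma \ref{lem:z}(iv) gives $\lambda\langle\xi,l\rangle=-C\sigma$. Since $C>0$, we conclude that $\lambda\ne0$ and
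\begin{equation}\label{eq:lxi}
\re\langle\xi,l\rangle=-C\big(\rho+\cH[\xi]\re\lambda^{-1}\big)\le-C\rho.
\end{equation}

Next let $\hat r=r/\langle r,1\rangle$ and $d=\xi-\hat r$. Then $\langle d,1\rangle=0$, and $\lambda\xi+\cH d$ is a constant function. Hence $\lambda\langle\xi,d\rangle=-\cH[d]$, and so $\re\langle\xi,d\rangle\le0$. This means that $\rho\le\re\langle\xi,\hat r\rangle\le\sqrt\rho\,\|\hat r\|$, which proves \eqref{eq:rho}.

By \eqref{eq:sigma}, $Z\cH[\xi]\le Z\re\sigma=\re\int\Gamma U$. Let $U_n=\int Ue^{-2\pi in(x-1/2)}$, so that $U_0=1$. Inequality \eqref{eq:hardy} gives
\[
\int\frac{m|\xi|^2}\omega\le\rho+Q,\qquad Q=\sum_{n\in\mathbb Z}G_n\big(\re U_n-|U_n|^2\big).
\]
The bracket vanishes for $n=0$. It is always at most $\frac14$, and also at most $1-\re U_n$. Since $\sum G_n=\Gamma_0$ and $G_0=P$, we obtain the two bounds
\[
Q\le\tfrac14(\Gamma_0-P)\le\eta,\qquad Q\le\re\langle\xi,\Gamma_0-\Gamma\rangle\le A\sqrt\rho\le A\rho.
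\]
For every real $\tau$, \eqref{eq:lxi} and the Cauchy--Schwarz inequality yield
\[
\tau+C\rho\le\re\langle\xi,\tau-l\rangle\le\big(\E(l-\tau)^2\big)^{1/2}(\rho+Q)^{1/2}.
\]
Taking $\tau=\bar z$ and using Lemma \ref{lem:z}(iii) gives \eqref{eq:N1}. Taking $\tau=\bar z-C+t$ gives
\[
\bar z+C(\rho-1)\le(\Var l+t^2)^{1/2}(\rho+\eta)^{1/2}-t.
\]
The minimum of the right side over $t$ is $(\Var l)^{1/2}(\rho+\eta-1)^{1/2}$. Since $\Var l=\Var z-C^2$, this proves \eqref{eq:N2}.
\end{proof}

\paragraph{Linear and nonlinear stability.}
It remains to show that these lower bounds are incompatible with \eqref{eq:K} and \eqref{eq:favard}.

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Suppose that there is an eigenvalue with $\re\lambda\ge0$, and let $\rho$ be given by Proposition \ref{prop:necessary}. Write $1+\gamma(\rho-1)=(1-\gamma\eta)+\gamma(\rho-1+\eta)$ and use $(a_1+a_2)^2\ge4a_1a_2$ in \eqref{eq:N2}. Since $0<\gamma<1$, this gives
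\begin{equation}\label{eq:N3}
v\ge\gamma^2+4\gamma(1-\gamma\eta)\ge\Big(4-\frac{s^2}{60}\Big)\gamma.
\end{equation}
Note that $K$ is a decreasing function of $s$. We distinguish three ranges.

\emph{The range $s\ge8$.} By \eqref{eq:N1} and \eqref{eq:K}, $4\gamma\rho\le K\gamma\rho(1+A)$. But $K<1.2$, and $A<2$ by Proposition \ref{prop:kappa}. This is a contradiction.

\emph{The range $2\le s\le8$.} By \eqref{eq:N3} and \eqref{eq:K}, $K+s^2/60\ge4$. But the left side is less than $3.73+0.15$ on $[2,3]$, and less than $2.34+1.07$ on $[3,8]$.

\emph{The range $0<s\le2$.} Here $\eta\le\frac4{15}$. By \eqref{eq:N3} and \eqref{eq:favard},
\[
3.9\,\gamma\le\tfrac{13}{36}\big(1+\tfrac54\gamma\big)^2.
\]
This fails at $\gamma=\frac15$ and at $\gamma=1$, and by convexity it fails in between. So $\gamma<\frac15$, and the function $p\mapsto(1+\gamma p)^2/(p+\frac4{15})$ is decreasing on $[0,4]$. Therefore \eqref{eq:N2} implies
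\begin{equation}\label{eq:N4}
(1+\gamma p)^2\le v\big(p+\tfrac4{15}\big)\qquad\text{whenever }\rho-1\le p\le4.
\end{equation}
By \eqref{eq:rho} and Proposition \ref{prop:r} in Appendix B,
\[
\rho\le R(s):=\frac98\cdot\frac{9+3(e^s-1)/s}{(\pi-s/2)^2}.
\]
The function $R$ is increasing, with $R(1.65)<3.5$ and $R(2)<4.56$.

If $s\le1.65$, take $p=\frac52$ in \eqref{eq:N4}. With \eqref{eq:favard} we get $(1+\frac52\gamma)^2\le\frac{1079}{1080}(1+\frac54\gamma)^2$, which is false.

If $1.65\le s\le2$, take $p=3.56$, so that $(1+3.56\gamma)^2\le3.83\,v$. With \eqref{eq:favard} this gives $1+3.56\gamma\le1.177(1+1.25\gamma)$, and hence $\gamma<0.085$. The function $(1+3.56\gamma)^2/\gamma$ is decreasing for such $\gamma$, so it exceeds $1.3026^2/0.085>19.9$. On the other hand, \eqref{eq:K} bounds it by $3.83\,K(1.65)<3.83\cdot5.13<19.7$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
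The perturbation $u=m(\cdot,t)-m_T$ satisfies
\[
\partial_tu=T_Cu-(uw_u)'.
\]
The negative Neumann Laplacian is sectorial on $X$, with $X^{1/2}=H^1\cap X$. Since $w$ and $w_u$ vanish at the ends, $u\mapsto(wu+m_Tw_u)'$ is a bounded linear map from $X^{1/2}$ to $X$. For the same reason, $u\mapsto(uw_u)'$ is a bounded quadratic map between these spaces.

Thus $-T_C$ is sectorial with compact resolvent. The spectrum of $T_C$ consists of eigenvalues, and only finitely many of them lie in $\{\re\lambda\ge-1\}$. By Theorem \ref{thm:spectrum}, it lies in $\{\re\lambda<-\alpha\}$ for some $\alpha>0$. Theorem \ref{thm:henry} in Appendix C now gives global existence and the decay of $\|u\|_{H^1}$. Finally, $|\partial_tc-V|=|\int\Gamma'u|\le\frac\kappa2\|u\|_{L^2}$, and integration in time gives the estimate for $c$.
\end{proof}

\section{Appendix A}

Here we prove the two reverse H\"older inequalities. Recall that $d\mu=e^y\,dy/(2\sinh b)$ on $[-b,b]$, where $b=s/2$. Its mean and variance are
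\begin{equation}\label{eq:series}
\bar y=b\coth b-1=\sum_{n\ge1}\frac{2b^2}{\pi^2n^2+b^2},\qquad
\Var y=\sum_{n\ge1}\frac{2b^2(\pi^2n^2-b^2)}{(\pi^2n^2+b^2)^2}.
\end{equation}

\begin{proposition}\label{prop:concave}
Let $z$ be concave on $[-b,b]$, positive inside and zero at the ends, with $z(-y)\ge z(y)$ for $y\ge0$. Put $\bar z=\E z$ and $C=-\Cov(z,y)$. Then $C>0$ and
\[
\Var z\le\Big(1+\frac b{b\cosh b-\sinh b}\Big)\bar z\,C\le K(2b)\,\bar z\,C.
\]
If $b\le1$, then also $\Var z\le\frac{13}{36}(\bar z+\frac54C)^2$.
\end{proposition}

\begin{proof}
For $0<h<\max z$ write $J=\{z>h\}=(-a,a')$. The reflection hypothesis gives $|a'|\le a$. Put $z_J=\E(z\mid J)$ and $\delta=\bar y-\E(y\mid J)$. By the layer cake formula,
\begin{equation}\label{eq:cake}
\Var z=\int_0^{\max z}\mu(J)(z_J-\bar z)\,dh,\qquad C=\int_0^{\max z}\mu(J)\,\delta\,dh.
\end{equation}
Enlarging $J$ to $(-a,a)$ does not decrease the conditional mean of $y$. Therefore
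\[
\delta\ge\Delta(a):=b\coth b-a\coth a>0,
\]
and in particular $C>0$.

Let $j=h/(b-a')$. By concavity, $z\le j(b-y)$ on $J$ and $z\ge j(b-y)$ on $(a',b)$. On $(-b,-a)$ we have $z\ge h(b+y)/(b-a)\ge j(b+y)$. The first of these bounds gives $j\ge z_J/(b-\bar y+\delta)$. The other two then give
\[
\bar z\ge z_J\,\frac{b-\bar y-\epsilon(a)}{b-\bar y+\delta},\qquad
\epsilon(a):=2\,\E\big(|y|\,1_{y<-a}\big)=\frac1{\sinh b}\int_a^bte^{-t}\,dt.
\]
Here $b-\bar y-\epsilon(a)\ge b-\bar y-\epsilon(0)=\E(b-|y|)=\tanh(b/2)$.

The function
\[
\frac{e^t(t\coth t)'}t=\sum_{n\ge1}\frac{4\pi^2n^2e^t}{(t^2+\pi^2n^2)^2}
\]
is increasing, since each term has logarithmic derivative at least $1-2/\pi$. As $\Delta(a)=\int_a^b(t\coth t)'\,dt$, it follows that $\epsilon(a)/\Delta(a)\le\epsilon(0)/\Delta(0)=\epsilon(0)/\bar y$. Consequently
\[
\frac{z_J}{\bar z}-1\le\frac{\delta+\epsilon(a)}{\tanh(b/2)}
\le\delta\,\frac{\bar y+\epsilon(0)}{\bar y\tanh(b/2)}
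=\delta\,\frac{b\coth(b/2)-1}{b\coth b-1}.
\]
The last fraction equals $1+b/(b\cosh b-\sinh b)$. It is at most $K(2b)$, because $b\cosh b-\sinh b\ge b^3/3+b^5/30$. With \eqref{eq:cake}, this proves the first inequality.

Now let $b\le1$. We can write $z=\int T_t\,d\nu(t)$. Here $T_t$ is the tent function of height one with peak at $t$ and zeros at $\pm b$, and $\nu\ge0$ has total mass $b^{-1}\int_{-b}^bz\,dy$.

Conditioned on $y<t$ or on $y>t$, the variable $T_t$ has a density on $[0,1]$ proportional to $e^{\vartheta h}$, with $\vartheta=t+b$ or $\vartheta=t-b$ respectively. Every such density has variance at most $\frac1{12}$. Indeed, \eqref{eq:series} gives $\Var y\le\bar y\le b^2/3$ for all $b$, and one rescales. The derivative of the mean with respect to $\vartheta$ is this variance, so the two conditional means differ by at most $2b/12\le\frac16$. Hence $\Var T_t\le\frac1{12}+\frac14\cdot\frac1{36}=\frac{13}{144}$. By Minkowski's inequality,
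\[
\Var z\le\frac{13}{36}\Big(\frac1{2b}\int_{-b}^bz\,dy\Big)^2.
\]

Let $c_1=\bar y/\Var y$. By \eqref{eq:series}, $c_1\le(\pi^2+1)/(\pi^2-1)<\frac54$. The function
\[
p(y)=\big(1+c_1(\bar y-y)\big)\frac{e^y}{2\sinh b}
\]
is unimodal, has integral $1$, and has first moment $0$. Thus $p-\frac1{2b}$ is orthogonal to affine functions and is positive only on an interval. Subtracting from $z$ its chord over that interval shows that $\int_{-b}^bz\,(p-\frac1{2b})\,dy\ge0$. In other words, $\frac1{2b}\int_{-b}^bz\,dy\le\bar z+c_1C$, which proves the second inequality.
\end{proof}

\section{Appendix B}

Here we collect the estimates on the wave. As before, $m$ is increasing and $s=-V>0$.

\begin{proposition}\label{prop:kappa}
For all $Z>0$ and $s>0$,
\[
\Gamma_0-P\le1+\frac{s^2}{60},\qquad \kappa\le12\Big(1+\frac{s^2}{60}\Big)\Big(1+\frac{k^2}{60}\Big).
\]
If $s\ge8$, then $\|\Gamma_0-\Gamma\|<2$.
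\end{proposition}

\begin{proof}
Let $f=\phi-\phi(\frac12)$, which vanishes at the ends. The function $-Zf''+f=Pm-\phi(\frac12)$ is increasing. So $f$ cannot have a positive local maximum to the left of a negative local minimum. Hence $f\le0$ to the left of some point, and $f\ge0$ to its right.

Now $m=m_ee^f$, where $m_e=m_-e^{s(x+1/2)}$ is a probability density by \eqref{eq:ends}. It follows that
\begin{equation}\label{eq:dominance}
\int m\psi\ge\int m_e\psi\qquad\text{for every increasing function }\psi.
\end{equation}
Take $\psi=\Gamma'$ and put $\varphi(t)=t\coth(t/2)$. Since $s=\int m\Gamma'$, an explicit integration gives $s\ge\frac\kappa2sD(s,k)$, where
\[
D(s,k)=\frac{\varphi(s)-\varphi(k)}{s^2-k^2}=\sum_{n\ge1}\frac1{\pi^2n^2}\,\frac1{(1+s^2a_n)(1+k^2a_n)},\qquad a_n=\frac1{4\pi^2n^2}.
\]
Thus $\kappa\le2/D(s,k)$. The weights $6/(\pi^2n^2)$ sum to one, and under them $a_n$ has mean $\frac1{60}$. Chebyshev's sum inequality and Jensen's inequality therefore give
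\[
D(s,k)\ge\frac{D(0,k)}{1+s^2/60},\qquad D(0,k)\ge\frac1{6(1+k^2/60)}.
\]
Since $\Gamma_0-P=\frac\kappa2D(0,k)$, the first two estimates follow.

Let $d=\frac12-x$. From $\Gamma'\le\frac\kappa2e^{-kd}$ we get $0\le\Gamma_0-\Gamma\le\frac\kappa{2k}(1-e^{-kd})$. By \eqref{eq:dominance}, the law of $d$ under $m\,dx$ is stochastically smaller than the exponential law of rate $s$. Hence
\[
\|\Gamma_0-\Gamma\|^2\le\frac{\kappa^2}{4k^2}\cdot\frac{2k^2}{(s+k)(s+2k)}\le\frac{\kappa^2}{2(s+k)^2}.
\]
The function $\varphi$ is convex and $\varphi(0)=2$. So for $s\ge8$ we have $(s+k)D(s,k)\ge(\varphi(s)-2)/s\ge\frac34$. This gives $\kappa\le\frac83(s+k)$, and $\|\Gamma_0-\Gamma\|^2\le\frac{32}9<4$.
\end{proof}

\begin{proposition}\label{prop:r}
If $s\le2$, then $r=\cH^{-1}1$ satisfies
\[
\frac{\|r\|^2}{\langle r,1\rangle^2}\le\frac98\cdot\frac{9+3/m_-}{(\pi-s/2)^2}.
\]
\end{proposition}

\begin{proof}
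\emph{Step 1: two Poincar\'e inequalities.} We claim that, for $U\in H^1_0$ and for periodic $\chi\in H^1$,
\begin{equation}\label{eq:poincare}
\int\frac{U'^2}m\ge\Big(\pi-\frac s2\Big)^2\int\frac{U^2}m,\qquad
\int\chi'^2\ge\Big(2\pi-\frac s2\Big)^2\Var_m\chi.
\end{equation}
For the first, let $U$ be the first Dirichlet eigenfunction of $-(U'/m)'=\Lambda U/m$. The Pr\"ufer angle defined by $\tan\vartheta=\sqrt\Lambda\,U/U'$ satisfies $\vartheta'=\sqrt\Lambda-\frac w2\sin2\vartheta$, and it increases by $\pi$ across $I$. Since $w\ge0$ and $\int w=s$, we get $\pi\le\sqrt\Lambda+s/2$.

For the second, an extremal is a sign-changing periodic solution of $-\chi''=\Lambda m\chi$. The angle defined by $\tan\vartheta=\sqrt{\Lambda m}\,\chi/\chi'$ satisfies $\vartheta'=\sqrt{\Lambda m}+\frac w4\sin2\vartheta$. On passing from $x=\frac12$ back to $x=-\frac12$, $\tan\vartheta$ is multiplied by $e^{-s/2}$, which changes $\vartheta$ by at most $s/4$. The total change around the circle is a positive multiple of $2\pi$. Since $\int\sqrt m\le1$, we get $2\pi\le\sqrt\Lambda+s/2$.

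\emph{Step 2: the nonlocal term.} We also have $\Var_m\chi\le m_+\int\chi^2$, and $1/m_+>0.43$ for $s\le2$. By Proposition \ref{prop:kappa},
\[
2\kappa\le25.6+0.427k^2\le(2\pi-1)^2+k^2/m_+.
\]
With \eqref{eq:poincare} this gives $\kappa^{-1}\int(\chi'^2+k^2\chi^2)\ge2\Var_m\chi$.

On the real functions $q$ with $\langle q,1\rangle=0$, define the symmetric operator $\mathcal Kq=\chi-\langle\chi,1\rangle$, where $\chi=\G(mq)$. Then
\[
\langle\mathcal Kq,q\rangle=\kappa^{-1}\int(\chi'^2+k^2\chi^2)\ge2\|\mathcal Kq\|^2.
\]
Thus $0\le\mathcal K\le\frac12$.

\emph{Step 3: Kantorovich's inequality.} Let $U,u,q$ be associated with $r$, and let $x_0=x-\langle x,1\rangle$. The equation $\cH r=1$ integrates to $\mathcal Bq=x_0$, where $\mathcal B=1-\mathcal K$. Also $\langle r,1\rangle=\int U=\int xu=\langle\mathcal Bq,q\rangle$. From $(1-\mathcal B)(\mathcal B-\frac12)\ge0$ we obtain
\[
\tfrac32\langle r,1\rangle\ge\|x_0\|^2+\tfrac12\|q\|^2\ge\sqrt2\,\|x_0\|\,\|q\|.
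\]
The first inequality in \eqref{eq:poincare} says that $\|q\|\ge(\pi-s/2)\|r\|$. Therefore
\[
\langle r,1\rangle^2\ge\tfrac89(\pi-s/2)^2\|r\|^2\Var_mx.
\]

\emph{Step 4: the variance of $x$.} The density $m$ is increasing, so it is a mixture of uniform densities on the intervals $[\frac12-Y,\frac12]$. Here $Y\in(0,1]$ is random and equals $1$ with probability $m_-$. Let $\bar Y$ and $\sigma_Y^2$ be its mean and variance. Then $\Var_mx=\frac1{12}\bar Y^2+\frac13\sigma_Y^2$. The Cauchy--Schwarz inequality, applied to $1-Y$, gives $\sigma_Y^2\ge\frac{m_-}{1-m_-}(1-\bar Y)^2$. Minimizing over $\bar Y$ yields $\Var_mx\ge(9+3/m_-)^{-1}$, which completes the proof.
\end{proof}

\section{Appendix C}

We state the principle of linearized stability in the form used above \cite[Theorem 5.1.1]{Henry}.

\begin{theorem}\label{thm:henry}
Let $L$ be a sectorial operator on a Banach space $X$, and let $B:X^{1/2}\to X$ be bounded and linear. Let $\Psi:X^{1/2}\to X$ be locally Lipschitz, with $\|\Psi(u)\|_X=o(\|u\|_{X^{1/2}})$ as $u\to0$. Suppose that the spectrum of $L-B$ lies in $\{\re\lambda>\alpha\}$ for some $\alpha>0$. Then there are $\varepsilon,M>0$ such that, if $\|u(0)\|_{X^{1/2}}<\varepsilon$, the equation $\partial_tu+Lu=Bu+\Psi(u)$ has a unique global solution, and
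\[
\|u(t)\|_{X^{1/2}}\le Me^{-\alpha t}\|u(0)\|_{X^{1/2}}\qquad(t\ge0).
\]
\end{theorem}

\end{document}
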